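# Circular-arc contact representations by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alam, Eppstein, Kaufmann, Kobourov, Pupyrev, Schulz and Ueckerdt proved that several classes of sparse plane graphs are contact graphs of circular arcs. The known proofs for (2,2)-sparse and co-Laman graphs build the graph by local moves and then imitate each move on the arcs. We give a short direct proof with no moves. Two spanning trees give a representation by $x$-monotone curves, and one order-preserving averaging procedure turns all these curves into arcs at once. The co-Laman case follows by adding one vertical segment.

## 1. The theorem and its earlier proofs

Graphs are finite and loopless. They may have parallel edges unless called simple. A graph is *(2,k)-sparse*, for $k\le 2$, if every nonempty vertex set $W$ spans at most $2|W|-k$ edges. It is *(2,k)-tight* if moreover $|E|=2|V|-k$. It is *co-Laman* if $|E|=2|V|-1$ and every nonempty proper subset $W$ spans at most $2|W|-2$ edges.

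A *contact system* is a finite family of simple curves in the plane, each with two distinct ends, such that any point common to two curves is an end of one, is an interior point of the other, and lies on no third curve. Such a point is a *contact*. An end that is not a contact is *free*.

To obtain the plane *contact graph*, regard a short terminal piece at each non-free end as an edge, and contract the rest of each curve to a vertex. A *CCA representation* of a plane graph $G$ is a contact system of circular arcs whose contact graph is $G$, with its given embedding.

**Theorem** (Alam et al. [1, Theorem 3]).

1. Every plane (2,2)-sparse graph has a CCA representation.
2. Every plane co-Laman graph other than the triple edge has a CCA representation.
3. Every simple plane graph of maximum degree at most 4 has a CCA representation.
4. Some plane (2,0)-tight graph has no CCA representation.

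The provisos in parts 2 and 3 are not in the statement in [1], but they are necessary. Two distinct circles share at most two points, so two arcs cannot make three contacts. The proof of part 3 in [1] does assume simplicity. The triple edge, which [1] uses as a base case, needs a more liberal convention, such as allowing the two ends of an arc to coincide. Under that convention our construction covers it too.

### Earlier proofs

The proof of part 1 in [1] generates (2,2)-tight graphs by edge-to-$K_3$ and vertex-to-$K_4$ moves. It relies on structure theory of Fekete, Jordán and Whiteley and of Nixon.

Cruickshank, Kitson, Power and Shakir [2] gave a much shorter generation theorem: every plane (2,2)-tight graph arises from one vertex by digon and triangle splits. They also extended the approach to arcs on the torus. This is the simplest earlier route to part 1 that I know. It still requires performing each split inside an arbitrary representation. That surgery depends on the type of split, on its position relative to the ends of the arc, and on the direction of the duplicated contact. In [1] these splits are handled by figures.

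The only proof of part 2 that I know is in [1]. It uses a second induction, obtained by dualizing the Henneberg construction of plane Laman graphs.

### What is new

We prove parts 1 and 2 together from two short lemmas. The proof uses no generation theorem, duality, local surgery or analysis of cases.

The main new step is Lemma 2. Give higher curves larger curvature, and repeatedly replace each height by the average of its two neighbours plus a curvature term. This visibly preserves the vertical order, and in the limit every curve is a parabola. Flattened parabolas can then be replaced by circles. The reduction of part 2 to this construction is also new.

Parts 3 and 4 already have one-paragraph proofs. We include them, following [1], and claim no novelty for them.

### Tools

We use three classical theorems. The third is needed only for part 3, as in [1].

- **Two forests** (Nash-Williams [3]). The edges of a (2,2)-sparse graph can be partitioned into two forests.
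- **Upward drawings** (Kelly [4]; Di Battista and Tamassia [5]). An acyclic plane digraph with exactly one source and one sink, both on the outer face, can be redrawn with the same embedding so that $x$ increases strictly along every edge. (Parallel edges can first be subdivided.)
- **Circle packing** (Koebe [6]). Every simple plane graph is, with its embedding, the tangency graph of a family of discs with disjoint interiors.

Möbius transformations and reflections preserve CCA representations. They let us choose the outer face and the orientation freely, and turn straight segments into proper arcs. So we may treat embeddings as spherical and allow segments as arcs.

## 2. Two trees give monotone curves

Call a contact system a *strip system* if, for some integer $N$:

- each curve $v$ is the graph of a continuous function $g_v$ on an interval $I_v\subseteq[0,N]$ with integer endpoints; and
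- there are exactly two free ends, one on the line $x=0$ and one on the line $x=N$.

**Lemma 1.** *Let $H$ be a plane graph that is the edge-disjoint union of two spanning trees. Draw two half-edges into its outer face, from vertices $a$ and $c$ (possibly equal). Then $H$ is the contact graph of a strip system whose free ends correspond to these half-edges.*

The passage from an orientation to curves is standard (see [7, 8]). The use of generic weights follows the rubber-band method of Linial, Lovász and Wigderson [9] and Cheriyan and Reif [10].

*Proof.* Colour the trees red and blue. Direct the red tree towards $a$ and out along the first half-edge. Direct the blue tree towards $c$ and out along the second. Every vertex $v$ now has one outgoing edge or half-edge of each colour, and we let these two form the curve of $v$. Slide the tips of the incoming edges slightly apart along this curve, keeping their order and sides. This gives a contact system with contact graph $H$, whose free ends are the tips of the half-edges.

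Parametrize each curve by $[0,1]$, from its red end to its blue end. For each edge $e$, let $t_e\in(0,1)$ be the parameter of its contact on the curve being touched. We seek affine functions $\varphi_v$ on the curves that agree at all contacts and have $\varphi_a(0)=0$ and $\varphi_c(1)=1$. If $e$ is the contact of end $i\in\{0,1\}$ of $u$ with $v$, agreement means

$$\varphi_u(i)=(1-t_e)\,\varphi_v(0)+t_e\,\varphi_v(1).$$

This is a square linear system, with one unknown and one equation for each end.

Regard the $t_e$ as variables, and let $\Delta$ be the determinant. By Cramer's rule, $\Delta$ and the products $\Delta\cdot(\varphi_v(1)-\varphi_v(0))$ are polynomials in the $t_e$. None is identically zero. Indeed, put $t_e=0$ on red edges and $t_e=1$ on blue edges. The equations then say that $\varphi_v(0)$ is constant along the red tree and $\varphi_v(1)$ is constant along the blue tree. Their unique solution is $\varphi_v(0)=0$, $\varphi_v(1)=1$ for all $v$.

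Hence an arbitrarily small change of the actual values $t_e$ makes all these polynomials nonzero. A small change preserves the order of contacts on each curve, so it only reparametrizes the curves. We obtain a function $\varphi$ on the union of the curves that is strictly monotone along each curve.

View this union as a plane graph whose vertices are the ends of the curves, and direct its edges by increasing $\varphi$. It is acyclic. Every contact is interior to a curve, so it is neither a source nor a sink. The two free ends are therefore the only source and the only sink, and both lie on the outer face. Redraw the graph with $x$ increasing along every edge. Finally, reparametrize the $x$-axis so that all vertices have integer abscissae, with the source at $0$. ∎

## 3. Monotone curves can be made circular

The next argument is in the spirit of Tutte's barycentric method [11], which de Fraysseix and Ossona de Mendez [8] adapted to straighten contact systems. Here we add a load to each curve, and the loads keep the curves apart.

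**Lemma 2.** *For every strip system there are quadratics*

$$f_v(x)=-k_vx^2+\beta_vx+\gamma_v,$$

*with distinct positive $k_v$, such that $f_w-f_u$ and $g_w-g_u$ have the same sign ($+$, $-$ or $0$) at every point of $I_u\cap I_w$. Moreover, at each contact the two parabolas have different slopes.*

In particular, the graphs of the $f_v$ over the $I_v$ form a strip system with the same plane contact graph.

*Proof.* **Ordering.** If the interiors of $I_u$ and $I_w$ overlap, then $g_w-g_u$ has constant nonzero sign on their intersection. Write $u\prec w$ if this sign is positive.

It is well known that this relation is acyclic. In a shortest cycle, take the curve $v$ whose right end is leftmost, and its neighbours $u\prec v\prec w$. All three are defined just to the left of that end. So $u\prec w$, which shortens the cycle.

We can therefore label the $n$ curves by distinct numbers $k_v\in\{1,\dots,n\}$ so that $u\prec w$ implies $k_u<k_w$.

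**Averaging.** Call a point of a curve a *node* if its abscissa is an integer. Apart from the two free ends, each node $P$ is interior to exactly one curve $v$. Put $k(P)=k_v$, and let $P^-$ and $P^+$ be the nodes of that curve one unit to the left and right of $P$.

Define heights on the nodes by $h_0=0$ and

$$h_{j+1}(P)=k(P)+\frac{h_j(P^-)+h_j(P^+)}2,$$

keeping height $0$ at the free ends. By induction on $j$,

$$h_j(P)\le h_{j+1}(P)\le n\,x(N-x),$$

where $x$ is the abscissa of $P$. For the upper bound, note that $x(N-x)$ exceeds the average of its values at $x\pm1$ by exactly $1$. So the $h_j$ converge to a function $h$ satisfying

$$h(P)=k(P)+\frac{h(P^-)+h(P^+)}2. \tag{1}$$

Suppose that a node $P$ lies vertically below a node $Q$ in the given system. Then $k(P)<k(Q)$. Since curves do not cross, $P^-$ lies below or equals $Q^-$, and likewise for $P^+$ and $Q^+$. Induction on $j$ gives $h_j(P)\le h_j(Q)$ for all such pairs. Passing to the limit and using (1), we get

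$$h(Q)-h(P)\ \ge\ k(Q)-k(P)\ >\ 0. \tag{2}$$

**Interpolating.** By (1), the values of $h$ at the nodes of a curve $v$, including its ends, have constant second difference $-2k_v$. They are therefore the values of a quadratic $f_v$ with leading coefficient $-k_v$. By (2), the required signs are correct at all integers.

If $u\prec w$, then $f_w-f_u$ is strictly concave and is nonnegative at both ends of $I_u\cap I_w$. Hence it is positive in between, and its derivative is nonzero at any end where it vanishes. ∎

### From parabolas to circles

For small $\varepsilon>0$, the equation

$$y=\varepsilon\,\bigl(f_v(x)-k_vy^2\bigr)$$

defines a circle $C_v$, because $x^2$ and $y^2$ have the same coefficient. Over $[0,N]$, its upper and lower halves are

$$y=\varepsilon F_v(x)\qquad\text{and}\qquad y=-\frac1{\varepsilon k_v}-\varepsilon F_v(x), \tag{3}$$

where

$$F_v=\frac{2f_v}{1+\sqrt{1+4\varepsilon^2k_vf_v}}.$$

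As $\varepsilon\to0$, we have $F_v\to f_v$ and $F_v'\to f_v'$ uniformly on $[0,N]$.

Each contact is a simple zero of some $f_w-f_u$. So for small $\varepsilon$, the function $F_w-F_u$ has exactly one zero near it, with the same change of sign. Move the corresponding interval endpoint to that zero. Outside small neighbourhoods of the contacts, the parabolic arcs are a positive distance apart, so no other intersections appear.

Thus the graphs of the $F_v$ over the adjusted intervals have the same plane contact graph as the strip system. So do the graphs of the $\varepsilon F_v$, and these are circular arcs. We call this the *flat representation* of the strip system.

## 4. Proof of the theorem

### Part 1: (2,2)-sparse graphs

Partition the edges of $G$ into two forests. Add edges to make the plane graph connected, and extend each forest to a spanning tree of the result. Take the union of the two trees, drawing each common edge as two parallel copies. This gives a plane graph $H\supseteq G$ that is the edge-disjoint union of two spanning trees.

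By Lemma 1 and Section 3, $H$ has a flat representation. Delete each edge not in $G$ by slightly shortening the arc that ends at its contact. ∎

### Part 2: co-Laman graphs

The only co-Laman graph with fewer than three vertices is the triple edge, so $G$ has $n\ge3$ vertices. Since it has $2n-1$ edges, some vertex $r$ has degree at most 3. The graph $H=G-r$ is (2,2)-sparse and has at least $2(n-1)-2$ edges. Hence $r$ has degree exactly 3, and $H$ is the edge-disjoint union of two spanning trees.

Any two vertices of $G$ span at most two edges. We can therefore name the edges at $r$ as $ra$, $rb$, $rc$ with $a\ne c$.

Make the face of $H$ containing $r$ the outer face. Apply Lemma 1 with the initial pieces of $ar$ and $cr$ as half-edges. Say $a$ has the left free end and $c$ the right one.

The angle at which the edge $br$ leaves $b$ corresponds to a piece of one side of the curve $b$ that borders the unbounded region. The upper and lower envelopes of the strip system are continuous, since it has no free end in $0<x<N$, and they meet at $x=0$ and $x=N$. So this piece is on top of the upper envelope or underneath the lower one. After a reflection, we may assume the latter. Choose a non-integer abscissa $p$ in the interior of this piece.

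Now take the flat representation, with $\varepsilon$ small. Its lowest point $P$ on the line $x=p$ lies on the same piece of $b$. Extend the representation as follows.

- Prolong $a$ from its free end counterclockwise around $C_a$, until it reaches the line $x=p$ from the left.
- Prolong $c$ from its free end clockwise around $C_c$, until it reaches that line from the right.
- Let $r$ be a vertical segment running down from $P$, past both of these new ends.

The flat representation lies over $[0,N]$, at heights $O(\varepsilon)$. The prolongations leave this range of abscissae at once. By (3), they return to it at heights

$$-\frac1{\varepsilon k_a}+O(\varepsilon)\qquad\text{and}\qquad-\frac1{\varepsilon k_c}+O(\varepsilon),$$

so they create no intersection with the flat representation. They lie on opposite sides of the line $x=p$, and they end at different points because $k_a\ne k_c$. The segment $r$ meets the flat representation only at $P$.

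Thus the new contacts are exactly $ra$, $rb$ and $rc$, and each leaves $H$ at its prescribed place. Since $H$ is connected, its outer face is a disc on the sphere. These three places therefore determine the embedding, and we have represented $G$. ∎

For the triple edge, the same construction runs with $a=b=c$. The arc $a$ then closes up, and both of its ends touch $r$ at one point.

### Part 3: maximum degree 4 (after [1])

Pair opposite edges at each vertex of degree 4, and pair any two edges at each vertex of degree 2 or 3. The pairings partition the edges into open and closed trails. Direct each trail consistently. Every vertex then has at most two outgoing edges, and if it has two, they are consecutive in its cyclic order.

Take a circle packing of $G$. From the circle of each vertex, remove an open arc that contains no tangency point, chosen so that the tangency points among its two ends are exactly those of the outgoing edges. This is possible because the outgoing edges are consecutive. The tangency point of each edge $u\to v$ is now an end of the arc of $u$ and an interior point of the arc of $v$. There are no other common points, and the embedding is unchanged. ∎

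### Part 4: a (2,0)-tight graph with no representation

Two vertices joined by four edges already suffice, since two arcs make at most two contacts. We also verify an example of the kind given in [1], in which no edge has multiplicity above two.

Take a 2-cycle on vertices $u,v$. Put a triangle with all edges doubled on each side of it. Join $u$ to one triangle by an edge, and $v$ to the other. This graph has an orientation with all out-degrees 2, so it is (2,0)-tight.

In a representation, the six contacts within each doubled triangle use all six ends of its arcs. So the two joining edges use one end of $u$ and one end of $v$. The remaining ends realize the 2-cycle: $u$ ends on $v$ at a point $P$, and $v$ ends on $u$ at a point $Q$.

Send $P$ to $0$ and $Q$ to $\infty$ by a Möbius transformation. Each of $u,v$ now consists of a full ray between $0$ and $\infty$, together with a tail along the opposite ray. The two full rays are not collinear, since the arcs do not overlap. They bound a convex sector, and both tails lie outside it. Hence both joining edges leave the 2-cycle on the same side, contrary to the embedding. ∎
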